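\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global solutions of the Westervelt equation beyond degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Westervelt equation, optimal regularity, forward-backward parabolic equation, exponential stability}

\begin{abstract}
We prove that the Westervelt equation on a bounded domain has a unique, exponentially decaying global solution with optimal $L_p$-regularity under a smallness condition which does not prevent degeneracy. The solution may enter the region where the equation is backward parabolic, and it keeps its regularity there. Smallness in $W^1_r\times W^1_r$ with $r=\max\{2,n/3\}$ is sufficient, and for $n\ge2$ no smaller exponent is. For strong damping and nonnegative initial velocity, our condition is necessary and sufficient, up to an absolute constant, for solvability with every initial pressure in the range $[0,1/(2k))$.
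\end{abstract}

\maketitle

\section{Introduction and Notations}

The Westervelt equation is a standard model for sound waves of finite amplitude. On a bounded $C^2$-domain $\Omega\subset\R^n$ we study the problem
\begin{equation}\label{eq:W}
\left\{\begin{aligned}
u_{tt}-c^2\Delta u-b\Delta u_t&=k(u^2)_{tt}&&\text{in }\R_+\times\Omega,\\
u&=0&&\text{on }\R_+\times\partial\Omega,\\
(u(0),u_t(0))&=(u_0,u_1)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The unknown $u$ is the acoustic pressure, and $c,b,k>0$ are the speed of sound, the diffusivity of sound and the parameter of nonlinearity. The coefficient of $u_{tt}$ is $1-2ku$. Hence the equation for $u_t$ is forward parabolic where $u<1/(2k)$ and backward parabolic where $u>1/(2k)$. The well-posedness results for \eqref{eq:W} known to us all keep $u$ below $1/(2k)$. We show that this can be dispensed with.

Put $D_p=\{w\in W^2_p(\Omega):w|_{\partial\Omega}=0\}$. The class of optimal regularity and its trace space are
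\[
\E_p(J)=W^2_p(J;L_p(\Omega))\cap W^1_p(J;D_p),\qquad X_p=D_p\times(L_p(\Omega),D_p)_{1-1/p,p}.
\]
For $p\ne3/2$ the last factor is $W^{2-2/p}_p(\Omega)$, with zero boundary values if $p>3/2$. We measure the data by a norm which involves no derivatives. Let $\U$ be the set of nonnegative $U\in L_{2,\rm loc}(\Omega)$ with $-\Delta U\ge U^2$ in the sense of distributions, and let
\[
\|g\|_*:=\inf\{\eps>0:\ |g|\le\eps U\text{ a.e.\ for some }U\in\U\}.
\]
Throughout, $R$ is the radius of a ball containing $\Omega$, and $p>\max\{1,n/2\}$.

\begin{thm}\label{thm:main}
There are a number $\rho>0$, depending only on $\Omega$ and $c/b$, and an open set $\mathcal O\subset X_p$ which contains all $(u_0,u_1)\in X_p$ with
\begin{equation}\label{eq:small}
\max_{\overline\Omega}u_0<\frac1{2k},\qquad \|u_1\|_*+\frac{c^2}b\|u_0\|_*<\rho\,\frac bk,
\end{equation}
such that for $(u_0,u_1)\in\mathcal O$ problem \eqref{eq:W} has exactly one solution
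\[
u\in W^2_p(\R_+;L_p(\Omega))\cap W^1_p(\R_+;D_p).
\]
The solution map is a homeomorphism of $\mathcal O$ onto its image. If $8cR<b\sqrt n$, then $\rho$ may be taken to be an absolute constant.
\end{thm}

Uniqueness holds in all of $\E_p(\R_+)$, with no bound on the competing solution. Let $\lambda_1$ denote the first Dirichlet eigenvalue of $-\Delta$.

\begin{thm}\label{thm:decay}
These solutions satisfy $e^{\omega t}u\in\E_p(\R_+)$ for all $0\le\omega<\lambda_0:=\min\{b\lambda_1/2,c^2/b\}$. In particular $e^{\omega t}\|(u(t),u_t(t))\|_{X_p}\to0$ as $t\to\infty$.
\end{thm}

One has $\|g\|_*\le(2R^2/n)\|g\|_\infty$, but for $n\ge2$ the norm $\|\cdot\|_*$ is much weaker than the supremum norm. The next result locates it in the first-order Sobolev scale and shows that degeneracy does occur.

\begin{thm}\label{thm:sob}
Let $r_n=\max\{2,n/3\}$.
\begin{enumerate}
\item[(a)] $\|g\|_*\le C\|g\|_{W^1_{r_n}}$ for all $g\in\mathring W^1_{r_n}(\Omega)$. So the second condition in \eqref{eq:small} holds for data which are small in $\mathring W^1_{r_n}\times\mathring W^1_{r_n}$.
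\item[(b)] Let $n\ge2$ and $1\le r<r_n$. There are $u_0,u_1\in C_c^\infty(\Omega)$ with $0\le u_0<1/(2k)$, arbitrarily small in $W^1_r$, for which \eqref{eq:W} has no solution in $\E_p(\R_+)$.
\item[(c)] Let $n\ge2$. There are $u_0,u_1\in C_c^\infty(\Omega)$ with $0\le u_0<1/(2k)$, arbitrarily small in $W^1_{r_n}$, whose solution exceeds $1/(2k)$ on a nonempty open subset of $\R_+\times\Omega$.
\end{enumerate}
\end{thm}

Thus for $n\le6$ smallness in $H^1_0\times H^1_0$ is enough. The norm $\|\cdot\|_*$ is moreover dictated by the equation.

\begin{thm}\label{thm:nec}
Let $0\le u_1\in L_2(\Omega)$ with $(0,u_1)\in X_p$. Consider the property
\begin{enumerate}
\item[(P)] for every $u_0\in C_c^\infty(\Omega)$ with $0\le u_0<1/(2k)$, problem \eqref{eq:W} has a solution in $\E_p(\R_+)$.
\end{enumerate}
If {\rm(P)} holds, then $\|u_1\|_*\le b/k$. Conversely, there is an absolute constant $\rho_0>0$ such that $cR\le\rho_0b$ and $\|u_1\|_*\le\rho_0b/k$ imply {\rm(P)}.
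\end{thm}

Global existence for small data goes back to Kaltenbacher and Lasiecka \cite{KL}. Meyer and Wilke \cite[Theorem 1.1]{MW11} obtained solutions in $\E_p$ for data which are small in $X_p$, where $p>\max\{n/2,n/4+1\}$ and $p\ne3/2$. For the range $p>\max\{1,n/2\}$ and for mixed norms see \cite{MW13,Wil}. Since $\mathcal O$ is a neighborhood of zero, Theorem \ref{thm:main} contains the existence and uniqueness statement of \cite{MW11}. Recently Boudjeriou and Winkler \cite{BW} asked how far smallness in first-order spaces suffices. For a larger class of equations they obtained global solutions for smooth data which are small in $W^1_r\times W^1_s$ with suitable $r\ge s>2n$. Theorem \ref{thm:sob} gives the exact common exponent for \eqref{eq:W}. In all these works the smallness condition keeps $\|u\|_\infty$ small, and by Theorem \ref{thm:sob}(c) no argument based on parabolicity alone can reach our result.

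We do not determine the best constant in Theorem \ref{thm:nec}, and we do not treat data with $\max u_0\ge1/(2k)$. On $\mathcal O$ we prove continuous dependence only, whereas \cite{MW11} has $C^1$-dependence near zero.

Several of our tools are known. Energy estimates and elliptic regularization for equations with changing direction of time are classical \cite{BG,KN}; see \cite{DMR} for a nonlinear problem of this kind. The variable $u_t+(c^2/b)u$ is also used in \cite{BW}. Norms defined by supersolutions appear in the work of Kalton and Verbitsky \cite{KV}, and the duality behind Theorem \ref{thm:nec} is in the spirit of Baras and Pierre \cite{BP}.

Section 2 contains the main estimate, a pointwise bound for a linear problem whose leading coefficient may change sign. Theorem \ref{thm:main} is proved in Section 3 and Theorem \ref{thm:decay} in Section 4. Section 5 contains the proofs of Theorems \ref{thm:sob} and \ref{thm:nec}.

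\subsection{Notations}
From now on we replace $u(t)$ by $2k\,u(t/b)$ and put $\gamma=c^2/b^2$. The equation becomes
\begin{equation}\label{eq:N}
(u-\tfrac12u^2)_{tt}=(1-u)u_{tt}-u_t^2=\Delta(u_t+\gamma u),
\end{equation}
and \eqref{eq:small} reads $\max u_0<1$, $\|u_1\|_*+\gamma\|u_0\|_*<2\rho$. We write $G=(-\Delta)^{-1}$ and $P_\eta=e^{\eta\Delta}$ for the Dirichlet Laplacian. Further, $\Sigma=\R_+\times\Omega$, $\|\cdot\|$ is the norm of $L_2(\Sigma)$, and
\[
\HH=H^1(\R_+;L_2(\Omega))\cap L_2(\R_+;H^1_0(\Omega)).
\]
Unless indicated otherwise, $\int$ and $\iint$ are integrals over $\Omega$ and $\Sigma$. The condition on $p$ gives $D_p\hookrightarrow C(\overline\Omega)\cap H^1_0(\Omega)$. It also gives $p>(n+2)/4$, so $u\mapsto u_t$ is bounded from $\E_p(J)$ into $L_{2p}(J\times\Omega)$.

\section{Pointwise estimates for the linearized problem}

The set $\U$ is convex. Therefore $\|g_1\|_*+\|g_2\|_*<\eps$ implies $|g_1|+|g_2|\le\eps U$ for a single $U\in\U$. If $\Omega\subset B_R(x_*)$, then
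\[
U_0:=\frac n{2R^4}\,(2R^2-|x-x_*|^2)\in\U,\qquad U_0\ge2c_0,\qquad c_0:=\frac n{4R^2}.
\]
We call $U\in\U$ \emph{regular} if $U\in H^1(\Omega)\cap L_\infty(\Omega)$ and $U\ge c_0$. For such $U$, testing $-\Delta U\ge U^2$ with $\varphi^2/U$ yields
\begin{equation}\label{eq:Hardy}
\int U\varphi^2\le\int|\nabla\varphi|^2,\qquad\varphi\in H^1_0(\Omega).
\end{equation}

\begin{lem}\label{lem:maj}
Let $U\in\U$ and $\eta>0$. Then $P_\eta U\le U$, and $U_\eta:=\frac12(P_\eta U+U_0)$ is regular. If $g\in C(\overline\Omega)$ vanishes on $\partial\Omega$ and $0\le g\le\eps U$, then $g\le2\eps U_\eta-\eps c_0$ for small $\eta$.
\end{lem}

\begin{proof}
By the Riesz decomposition, $U=G(U^2)+h$ with $h\ge0$ superharmonic. Hence $U-P_sU\ge\int_0^sP_r(U^2)\,dr\ge0$. Let $d$ be the distance to $\partial\Omega$. Since $G(U^2)$ is finite a.e., $U^2d$ is integrable. The kernel of $P_\eta$ is at most $C_\eta d(y)$, so $P_\eta U$ is bounded, and then it lies in $D_s$ for all $s<\infty$. Apply $P_\eta$ to the inequality above, use $P_r(U^2)\ge(P_rU)^2$, divide by $s$ and let $s\to0$. This gives $P_\eta U\in\U$. The last claim follows because $P_\eta g\to g$ uniformly.
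\end{proof}

We shall also use the following chain rule. If $\sigma,\sigma_t\in L_\infty(\R\times\Omega)$, $w\in L_2(\R;H^1_0)$, $(\sigma w)_t\in L_2(\R;H^{-1})$ and $\chi\in C^1_b(\R)$, then
\begin{equation}\label{eq:chain}
\int_\R\chi\,\langle(\sigma w)_t,w\rangle\,dt=\frac12\int_\R\!\int(\chi\sigma_t-\chi'\sigma)w^2 .
\end{equation}
Indeed, this holds for the mollifications $\varrho_\eta*w$ in time, and by Friedrichs' commutator lemma $\partial_t\big(\sigma(\varrho_\eta*w)-\varrho_\eta*(\sigma w)\big)\to0$ in $L_2$.

Fix a regular $U$ and put
\[
\theta=\frac{2\gamma}{\lambda_1},\qquad \nu=\min\Big\{\frac\gamma4,\frac{c_0}4,\frac{\lambda_1}{12(1+\theta)}\Big\},\qquad [f]_j=\Big\|\frac f{(e^{-\nu t}U)^j}\Big\|_{L_\infty(\Sigma)}.
\]
We consider the problem
\begin{equation}\label{eq:lin}
\sigma y_{tt}+ay_t-\Delta(y_t+\gamma y)=F,\qquad y(0)=y_0,\quad y_t(0)=y_1.
\end{equation}
A \emph{weak solution} is a function $y\in H^1(\R_+;L_2(\Omega))$ with $y(0)=y_0$ and $y_t+\gamma y\in L_2(\R_+;H^1_0)$ such that, for all $\varphi\in\HH$,
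\[
\iint\big(-y_t(\sigma\varphi)_t+ay_t\varphi+\nabla(y_t+\gamma y)\cdot\nabla\varphi\big)=\iint F\varphi+\int\sigma(0)y_1\varphi(0).
\]

\begin{thm}\label{thm:lin}
There are $\eps_0\in(0,1/256]$ and $C_0\ge1$, depending only on $\Omega$ and $\gamma$, with the following property. Let
\[
[\sigma_t]_1+\gamma[\sigma-1]_1+[a]_1\le\eps_0,\qquad\operatorname{ess\,inf}\sigma(0)>0,
\]
and let $|y_1|+\gamma|y_0|\le DU$ and $[F]_2<\infty$. Then \eqref{eq:lin} has a unique weak solution, and
\[
[y_t]_1+\gamma[y]_1\le C_0(D+[F]_2).
\]
If $16\gamma<c_0$, then $\eps_0$ and $C_0$ are absolute constants.
\end{thm}

No sign is prescribed for $\sigma$ at positive times. The constants depend neither on $U$ nor on the lower bound for $\sigma(0)$.

\begin{proof}
\textbf{Step 1: Uniqueness.} If the data vanish, then $y\in H^1(\R_+;H^1_0)$. Extend $y$ by zero and $\sigma$ by $\sigma(0)$ to $t<0$. The equation holds on $\R$, and \eqref{eq:chain} gives $\iint(|\nabla y_t|^2+(a-\frac12\sigma_t)y_t^2)=0$. By \eqref{eq:Hardy}, $y=0$.

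\textbf{Step 2: Regularization.} Put $\zeta=e^{\nu t}(y_t+\gamma y)$ and
\[
J\zeta(t)=\int_0^te^{-(\gamma-\nu)(t-s)}\zeta(s)\,ds,\qquad B=\gamma+\nu-\gamma^2J.
\]
Then $y$ is recovered from
\begin{equation}\label{eq:rec}
e^{\nu t}y=J\zeta+e^{-(\gamma-\nu)t}y_0,\qquad e^{\nu t}y_t=\zeta-\gamma e^{\nu t}y,
\end{equation}
and \eqref{eq:lin} becomes
\begin{equation}\label{eq:zeta}
\sigma\zeta_t-\Delta\zeta-B\zeta=f(\zeta),\qquad\zeta(0)=y_1+\gamma y_0,
\end{equation}
where
\[
f(\zeta)=e^{\nu t}F-\gamma^2e^{-(\gamma-\nu)t}y_0+\nu(\sigma-1)\zeta+\big(\gamma(\sigma-1)-a\big)e^{\nu t}y_t.
\]
Since $\nu\le\gamma/4$, for $\nu'\in\{0,\nu\}$ we have
\begin{equation}\label{eq:B}
|\zeta|\le e^{-\nu't}h(x)\quad\Longrightarrow\quad|B\zeta|\le4\gamma e^{-\nu't}h(x).
\end{equation}
Let $0<128\gamma\kappa\le\min\{\frac12,\operatorname{ess\,inf}\sigma(0)\}$ and define on $\HH$
\[
\ell(\zeta,\varphi)=\iint(\kappa\zeta_t\varphi_t+\sigma\zeta_t\varphi+\nabla\zeta\cdot\nabla\varphi)+\int\sigma(0)\zeta(0)\varphi(0).
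\]
We say that $L\zeta=f$ with datum $\zeta_0$ if $\ell(\zeta,\varphi)=\iint f\varphi+\int\sigma(0)\zeta_0\varphi(0)$ for all $\varphi\in\HH$. Integration by parts and \eqref{eq:Hardy} give
\begin{equation}\label{eq:coer}
\ell(\zeta,\zeta)\ge\kappa\|\zeta_t\|^2+\tfrac34\|\nabla\zeta\|^2+\tfrac12\int\sigma(0)\zeta(0)^2 .
\end{equation}
So $L\zeta=f$ is uniquely solvable for $f\in L_2(\Sigma)$ and $\zeta_0\in L_2(\Omega)$.

The same is true for $L-B$. To see this, let $v=K\zeta:=\zeta-\gamma\int_0^te^{-\gamma(t-s)}\zeta(s)\,ds$. Then $\zeta_t=v_t+\gamma v$, $\zeta(0)=v(0)$, $\iint\zeta v=\|v\|^2$ and $\iint\nabla\zeta\cdot\nabla v=\|\nabla v\|^2$. Hence
\begin{align*}
\ell(\zeta,v)-\gamma\|v\|^2={}&\kappa\|v_t\|^2+\|\nabla v\|^2+\iint\big(\gamma(\sigma-1)-\tfrac12\sigma_t\big)v^2\\
&+\tfrac12\int(\sigma(0)-\kappa\gamma)v(0)^2\ \ge\ \tfrac12\lambda_1\|v\|^2 .
\end{align*}
Moreover $\|B\zeta-\gamma v\|\le3\nu\|\zeta\|$ and $\|v\|\le\|\zeta\|$. By the choice of $\theta$ and $\nu$,
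\begin{equation}\label{eq:coer2}
\ell(\zeta,\zeta+\theta v)-\iint(B\zeta)(\zeta+\theta v)\ge\kappa\|\zeta_t\|^2+\tfrac12\|\nabla\zeta\|^2+\tfrac12\int\sigma(0)\zeta(0)^2 .
\end{equation}
The operator $1+\theta K$ has the Laplace symbol $((1+\theta)s+\gamma)/(s+\gamma)$ and is an automorphism of $\HH$. So the Lax--Milgram lemma applies.

In Steps 3 to 5 we prove the following, with $C_1=C_1(\Omega,\gamma)$. If $(L-B)\zeta=f$ with datum $\zeta_0$, then
\begin{equation}\label{eq:key}
|f|\le e^{-\nu t}U^2,\quad|\zeta_0|\le U\quad\Longrightarrow\quad|\zeta|\le C_1U .
\end{equation}

\textbf{Step 3: Comparison.} Let $L\zeta=f$ with datum $\zeta_0$. Let $I=(s,s')$ with $0\le s<s'\le\infty$, and let $\Psi=e^{\mu t}\Phi(x)$ with $0\le\Phi\in H^1(\Omega)$. If $s'=\infty$, let $\mu\le0$ and $\Phi$ be superharmonic. Assume that
\[
e^{\mu t}\big(-\Delta\Phi+(\mu\sigma-\kappa\mu^2)\Phi\big)\ge|f|\quad\text{weakly in }I\times\Omega,
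\]
that $|\zeta|\le\Psi$ at those endpoints of $I$ which lie in $(0,\infty)$, and that $(\sigma(0)-\kappa\mu)\Phi\ge\sigma(0)|\zeta_0|$ if $s=0$. Then $|\zeta|\le\Psi$ in $I\times\Omega$.

Indeed, $\varphi=1_I(\pm\zeta-\Psi)^+$ belongs to $\HH$. (If $s'=\infty$, note that superharmonicity gives $\|\nabla\varphi(t)\|_{L_2}\le\|\nabla\zeta(t)\|_{L_2}$.) The assumptions imply $\ell(\varphi,\varphi)\le0$, and \eqref{eq:coer} shows $\varphi=0$.

\textbf{Step 4: The region where $U$ is large.} We have
\[
-\Delta U-(\nu\sigma+\kappa\nu^2)U\ge U^2\Big(1-\frac\nu{c_0}-\frac{\eps_0}4-\frac{\kappa\nu^2}{c_0}\Big)\ge\tfrac12U^2 .
\]
By Step 3, a right-hand side bounded by $Ae^{-\nu t}U^2$ and a datum bounded by $2AU$ produce, under $L^{-1}$, a solution bounded by $2Ae^{-\nu t}U$. Let $\chi$ be the indicator function of $\{U>16\gamma\}$, so that $\chi\le U/(16\gamma)$. By \eqref{eq:B}, the map $\xi\mapsto L^{-1}(f+\chi B\xi)$, with datum $\zeta_0$, is a contraction of the ball $\{[\xi]_1\le4\}$ with constant $1/2$. Let $\zeta^\sharp$ be its fixed point. Then $\zeta=\zeta^\sharp+\zeta^\flat$, where $\zeta^\flat$ has datum zero and
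\[
(L-B)\zeta^\flat=(1-\chi)B\zeta^\sharp=:f^\flat,\qquad|f^\flat|\le256\gamma^2e^{-\nu t}.
\]
If $16\gamma<c_0$, then $\chi=1$ and $\zeta^\flat=0$, so \eqref{eq:key} holds with $C_1=4$.

\textbf{Step 5: The remainder is bounded.} In this step $C$ depends only on $\Omega$ and $\gamma$. By \eqref{eq:coer2}, $\|\nabla\zeta^\flat\|\le C$. The function $Z(x)=\sup_t|\zeta^\flat(t,x)|$ is in $L_2(\Omega)$ because $\zeta^\flat\in\HH$, and
\[
|L\zeta^\flat|\le g:=4\gamma Z+256\gamma^2 .
\]
We first bound $\|Z\|_{L_2}$. Let $\mu=128\gamma$ and $t_0=0$. For $j\ge1$ choose $t_j\in((j-\frac12)/\mu,j/\mu)$ such that $\|\nabla\zeta^\flat(t_j)\|_{L_2}^2$ does not exceed its mean over this interval. Then
\[
h:=\Big(\sum_{j\ge1}\zeta^\flat(t_j)^2\Big)^{1/2}\in H^1_0(\Omega),\qquad\|\nabla h\|_{L_2}^2\le2\mu\|\nabla\zeta^\flat\|^2\le C.
\]
By \eqref{eq:Hardy}, the form of the operator $\mathcal A=-\Delta-\frac12U+\frac\mu2$ on $H^1_0(\Omega)$ satisfies
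\[
\int\big(\tfrac12|\nabla\varphi|^2+\tfrac\mu2\varphi^2\big)\le\langle\mathcal A\varphi,\varphi\rangle\le\int\big(|\nabla\varphi|^2+\tfrac\mu2\varphi^2\big).
\]
Let $\Phi_1$ minimize this form over $\{\varphi\ge h\}$. Then $\mathcal A\Phi_1\ge0$ and $\|\Phi_1\|_{L_2}\le C$. Let $\Phi_2=\mathcal A^{-1}g\ge0$, so that $\|\Phi_2\|_{L_2}\le(2/\mu)\|g\|_{L_2}$.

Since $\eps_0\le1/256$, we have $\mu\sigma-\kappa\mu^2\ge\frac\mu2-\frac12U$. So Step 3 applies on each $(t_j,t_{j+1})$ with $\Psi=e^{\mu(t-t_j)}(\Phi_1+\Phi_2)$. As $t_{j+1}-t_j\le2/\mu$, we get $Z\le e^2(\Phi_1+\Phi_2)$ and
\[
\|Z\|_{L_2}\le C+\frac{8e^2\gamma}\mu\|Z\|_{L_2}\le C+\tfrac12\|Z\|_{L_2}.
\]
Hence $\|Z\|_{L_2}\le C$. Now Step 3 on $(0,\infty)$ with the stationary barrier $Gg$ gives $Z\le G(4\gamma Z+256\gamma^2)$. The operator $G$ maps $L_s$ into $L_{s'}$ whenever $1/s-1/s'<2/n$. Finitely many iterations therefore yield $\|Z\|_\infty\le C$. Since $U\ge c_0$, this proves \eqref{eq:key}.

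\textbf{Step 6: Conclusion.} By \eqref{eq:rec}, the affine map $f(\cdot)$ satisfies
\[
|f(\xi)|\le e^{-\nu t}U^2\big([F]_2+(1+\gamma/c_0)D+3\eps_0\|\xi/U\|_\infty\big).
\]
Let $6\eps_0C_1\le1$. By \eqref{eq:key} and the contraction principle, the problem $(L-B)\zeta=f(\zeta)$ with datum $y_1+\gamma y_0$ has a solution $\zeta^\kappa$ with
\[
\|\zeta^\kappa/U\|_\infty\le2C_1\big([F]_2+(1+\gamma/c_0)D\big).
\]
By \eqref{eq:coer2}, $\|\nabla\zeta^\kappa\|$ and $\sqrt\kappa\|\zeta_t^\kappa\|$ remain bounded as $\kappa\to0$. Since
\[
\ell(\zeta,\varphi)=\iint\big(\kappa\zeta_t\varphi_t-\zeta(\sigma\varphi)_t+\nabla\zeta\cdot\nabla\varphi\big),
\]
a weak limit point of $\zeta^\kappa$ solves \eqref{eq:zeta} weakly and obeys the same pointwise bound. Formula \eqref{eq:rec} gives the required $y$.
\end{proof}

\section{Global well-posedness for the nonlinear problem}

We start with uniqueness and with the local theory.

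\begin{lem}\label{lem:uni}
Let $T<\infty$, and let $u,\tilde u\in\E_p(0,T)$ solve \eqref{eq:N} with the same initial data. Then $u=\tilde u$ in each of the following cases:
\begin{enumerate}
\item[(a)] $u<1$ on $[0,T]\times\overline\Omega$;
\item[(b)] $u_t\le U$ for a regular $U$, and $u(T)+2\tilde u(T)\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w=\tilde u-u$, one integration in time gives
\[
\big((1-u)w-\tfrac12w^2\big)_t=\Delta w+\gamma\Delta\int_0^tw\,ds .
\]
Multiplying by $w$, we obtain for $\tau\le T$
\[
\frac16\int(3-u-2\tilde u)w^2\Big|_{t=\tau}+\int_0^\tau\!\!\int\big(|\nabla w|^2-\tfrac12u_tw^2\big)+\frac\gamma2\int\Big|\nabla\int_0^\tau w\,ds\Big|^2=0.
\]
Case (b) follows from \eqref{eq:Hardy}. In case (a) we have $u_t\in L_1(0,T;L_\infty(\Omega))$, so Gronwall's lemma gives $w=0$ as long as $\tilde u<1$. By continuity this covers $[0,T]$.
\end{proof}

\begin{lem}\label{lem:loc}
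Let $(u_0,u_1)\in X_p$ with $\max u_0<1$. There are $T>0$ and an open neighborhood $\mathcal N\subset X_p$ of $(u_0,u_1)$ such that each datum in $\mathcal N$ has a solution $u\in\E_p(0,T)$ with $u<1$. Both $u$ and $tu_t$ belong to $\E_p(0,T)$ and depend continuously on the datum in this space.
\end{lem}

\begin{proof}
We use Angenent's parameter trick \cite{Ang}, as in \cite{Wil}. Choose $T_1>0$ and $u^*\in\E_p(0,T_1)$ with the given traces and with $u^*<1$. The map
\[
H(\lambda,u)=\big((1-u)u_{tt}-u_t^2-\lambda\Delta u_t-\lambda^2\gamma\Delta u,\ u(0),\ u_t(0)\big)
\]
is smooth from $\R\times\E_p(0,T_1)$ to $L_p((0,T_1)\times\Omega)\times X_p$. The first component of $D_uH(1,u^*)w$ is
\[
(1-u^*)w_{tt}-\Delta w_t-\big(\gamma\Delta w+2u_t^*w_t+u^*_{tt}w\big).
\]
As $1-u^*$ is continuous and positive, $(1-u^*)\partial_t-\Delta$ has maximal $L_p$-regularity \cite[Chapters 3 and 6]{PS}. The terms in parentheses have small norm on short subintervals for $w$ with vanishing initial traces, because $u_t^*\in L_{2p}$ and $u^*_{tt}\in L_p$. Thus $D_uH(1,u^*)$ is an isomorphism.

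Write $H(1,u^*)=(f^*,u_0,u_1)$. For small $T$, the function $f^*1_{(2T,T_1)}$ is close to $f^*$ in $L_p$. The implicit function theorem therefore yields a solution $u^\lambda<1$ of $H(\lambda,u^\lambda)=(f^*1_{(2T,T_1)},x_0,\lambda x_1)$, which depends smoothly on $(\lambda,x_0,x_1)$ near $(1,u_0,u_1)$. The function $u=u^1$ solves \eqref{eq:N} on $(0,2T)$, and $u^\lambda(t)=u(\lambda t)$ on $(0,T)$ by Lemma \ref{lem:uni}(a). Differentiating at $\lambda=1$ proves the claim on $tu_t$.
\end{proof}

Next we construct global solutions for slightly better data. Put
\[
\eps_1=\min\{\eps_0/(4C_0),\,1/(8C_0^2)\}.
\]

\begin{prop}\label{prop:reg}
Let $U$ be regular and $\eps\le\eps_1$. Suppose that $u_0,u_1\in D_p$ satisfy
\[
\max u_0<1,\qquad\Delta(u_1+\gamma u_0)\in L_\infty(\Omega),\qquad|u_1|+\gamma|u_0|\le\eps U.
\]
Then \eqref{eq:N} has a solution with these data such that $e^{\nu t/2}u\in\E_p(\R_+)$, $u_t\in H^1(\R_+;H^1_0)$ and
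\begin{equation}\label{eq:set}
[u_t]_1+\gamma[u]_1\le2C_0\eps,\qquad[u_{tt}]_1\le M.
\end{equation}
Here $M$ depends only on $\Omega$, $\gamma$, $U$ and on upper bounds for $\|\Delta(u_1+\gamma u_0)\|_\infty$ and $(1-\max u_0)^{-1}$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of $\bar u\in C^1_b([0,\infty);C(\overline\Omega))$ which satisfy $\bar u(0)=u_0$ and \eqref{eq:set}. It is closed and convex, and it contains $e^{-\gamma t}u_0$ if $M\ge\gamma\eps$. For $\bar u\in\mathcal C$ put
\[
\sigma=1-\bar u,\qquad u_2=\frac{\Delta(u_1+\gamma u_0)+\bar u_t(0)^2}{1-u_0}.
\]
Then $|u_2|+\gamma|u_1|\le D'U$, where $D'$ depends only on the quantities listed in the proposition. Theorem \ref{thm:lin} with $a=\sigma_t$ provides a weak solution of
\begin{equation}\label{eq:diff}
(\sigma v_t)_t-\Delta(v_t+\gamma v)=2\bar u_t\bar u_{tt},\qquad v(0)=u_1,\quad v_t(0)=u_2,
\end{equation}
with $[v_t]_1+\gamma[v]_1\le C_0(D'+4C_0\eps M)\le M$ if $M\ge2C_0D'$.

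Let $u=u_0+\int_0^tv\,ds$ and $z=u_t+\gamma u$. Integrating \eqref{eq:diff} in time gives
\begin{equation}\label{eq:frozen}
\sigma u_{tt}-\Delta z=\bar u_t^2 .
\end{equation}
Thus $|\Delta z|+|z_t|\le Ce^{-\nu t}$, uniformly for $\bar u\in\mathcal C$. In particular $z$ decays like $e^{-\nu t}$ in every $D_s$, $s<\infty$. From
\begin{equation}\label{eq:uz}
u=e^{-\gamma t}u_0+\int_0^te^{-\gamma(t-s)}z(s)\,ds,\qquad u_t=z-\gamma u,
\end{equation}
we get $e^{\nu t/2}u\in\E_p(\R_+)$. Hence $u$ is the weak solution of \eqref{eq:frozen} with data $(u_0,u_1)$. Theorem \ref{thm:lin} with $a=0$ yields
\[
[u_t]_1+\gamma[u]_1\le C_0(\eps+4C_0^2\eps^2)\le2C_0\eps .
\]
So $\bar u\mapsto u$ maps $\mathcal C$ into itself. By the Arzel\`a--Ascoli theorem and the uniform decay, the functions $z$ form a relatively compact subset of $C_b([0,\infty);C(\overline\Omega))$. By \eqref{eq:uz}, the image of $\mathcal C$ is relatively compact. If $\bar u^j\to\bar u$ in $\mathcal C$, then every limit point of $(u^j)$ solves \eqref{eq:frozen}, and uniqueness shows that the map is continuous. Schauder's theorem gives a fixed point, which has all the stated properties.
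\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: A majorant for the local solution.} Put $\eps=2\rho:=\eps_1/(8C_0)$. This is an absolute constant if $16\gamma<c_0$, that is, if $8cR<b\sqrt n$. Let $(u_0,u_1)$ satisfy \eqref{eq:small}, and choose $U\in\U$ with $|u_1|+\gamma|u_0|\le\eps U$. Take $T$, $\mathcal N$ and the local solution $u$ from Lemma \ref{lem:loc}.

The data $(P_\eta u_0,P_\eta u_1)$ converge to $(u_0,u_1)$ in $X_p$ as $\eta\to0$. They satisfy the hypotheses of Proposition \ref{prop:reg} with $U_\eta$ and $2\eps$. For small $\eta$, the resulting global solutions coincide on $(0,T)$ with the local ones, by Lemma \ref{lem:uni}(a). Since $U_\eta\le U':=\frac12(U+U_0)\in\U$, letting $\eta\to0$ gives
\[
|u_t|+\gamma|u|\le4C_0\eps U'\quad\text{in }(0,T)\times\Omega .
\]

\textbf{Step 2: Existence and uniqueness.} By Lemma \ref{lem:loc}, $(u(t),u_t(t))\in D_p\times D_p$ depends continuously on $t\in(0,T]$ and on the datum. Apply Lemma \ref{lem:maj} to $|u_t|+\gamma|u|$ at time $T/2$. After shrinking $\mathcal N$, we find a regular $\hat U$ and an open interval $I\subset(0,T)$ such that, for all data in $\mathcal N$,
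\[
|u_t(t)|+\gamma|u(t)|\le\eps_1\hat U,\qquad t\in I .
\]
For almost every $t_0\in I$ we have $u_{tt}(t_0)\in D_p$, and so $\Delta(u_t+\gamma u)(t_0)\in L_\infty(\Omega)$ by \eqref{eq:N}. Proposition \ref{prop:reg}, applied at time $t_0$, extends $u|_{(0,t_0)}$ to a solution with
\begin{equation}\label{eq:first}
e^{\nu t/2}u\in\E_p(\R_+).
\end{equation}
Let $\tilde u\in\E_p(\R_+)$ be another solution. It agrees with $u$ on $(0,t_0)$ by Lemma \ref{lem:uni}(a). For $t>t_0$ we have $u_t\le\hat U$, and $u(t),\tilde u(t)\to0$ uniformly as $t\to\infty$. So $\tilde u=u$ by Lemma \ref{lem:uni}(b). Let $\mathcal O$ be the union of all the sets $\mathcal N$.

\textbf{Step 3: Continuous dependence.} Consider a convergent sequence of data in $\mathcal N$ with limit in $\mathcal N$, and let $u^j$ and $u$ be the solutions. It suffices to show that a subsequence of $(u^j)$ tends to $u$ in $\E_p(\R_+)$. By Lemma \ref{lem:loc} we may assume that $u^j_{tt}(t_0)\to u_{tt}(t_0)$ in $D_p$ for some $t_0\in I$. Then \eqref{eq:set} holds on $(t_0,\infty)$ with the same $\hat U$ and $M$ for all $j$. Compactness, as in Proposition \ref{prop:reg}, and uniqueness show that $(u^j,u^j_t)\to(u,u_t)$ uniformly on $(t_0,\infty)\times\Omega$.

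Let $\chi$ be a smooth nondecreasing function which vanishes near $(-\infty,t_0]$ and equals $1$ on $[T,\infty)$. The function $y=u_{tt}$ solves $((1-u)y)_t-\Delta(y+\gamma u_t)=2u_ty$ for $t>t_0$. By \eqref{eq:chain},
\[
\iint\chi\big(|\nabla y|^2-\tfrac52u_ty^2\big)=\frac12\iint\chi'\big((1-u)y^2+\gamma|\nabla u_t|^2\big),
\]
and likewise for $y^j=u^j_{tt}$. The right-hand sides converge by Lemma \ref{lem:loc} and the uniform bound on $y^j$. On the left we may replace $u^j_t$ by $u_t$, with an error tending to zero. Since $\frac52|u_t|\le\frac12\hat U$, the left-hand side is the square of a Hilbert norm of $\sqrt\chi\,y$ which is equivalent to that of $L_2(H^1_0)$. Thus $\sqrt\chi\,y^j\to\sqrt\chi\,y$ weakly with convergent norms, hence strongly. Together with $|y^j|\le Ce^{-\nu t}$, this gives $u^j_{tt}\to u_{tt}$ in $L_p((T,\infty)\times\Omega)$. Now \eqref{eq:N}, \eqref{eq:uz} and the convergence on $(0,T)$ imply $u^j\to u$ in $\E_p(\R_+)$. The inverse of the solution map is the trace map, which is continuous.
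\end{proof}

\section{Exponential Stability}

We use the following result from \cite[Lemma 2.4 and Theorem 2.5]{MW11}, stated in our normalization, in which $\lambda_0=\min\{\lambda_1/2,\gamma\}$. For $1<p<\infty$, $0\le\omega<\lambda_0$, data in $X_p$ and $e^{\omega t}f\in L_p(\Sigma)$, the problem $w_{tt}-\Delta(w_t+\gamma w)=f$ has a unique solution with $e^{\omega t}w\in\E_p(\R_+)$.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The solution $u$ satisfies this linear equation with $f=uu_{tt}+u_t^2$. If $e^{\omega t}u\in\E_p(\R_+)$, then $e^{2\omega t}f\in L_p(\Sigma)$. Hence $e^{\omega't}u\in\E_p(\R_+)$ for all $0\le\omega'\le2\omega$ with $\omega'<\lambda_0$. Starting from \eqref{eq:first}, we reach any $\omega<\lambda_0$ in finitely many steps. The last assertion follows from the embedding of $\E_p(\R_+)$ into $C_0(\R_+;X_p)$ given by $u\mapsto(u,u_t)$.
\end{proof}

\section{Optimality of the smallness condition}

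\begin{proof}[Proof of Theorem \ref{thm:sob}(a)]
Let $r=r_n$ and $q=3r/2=\max\{3,n/2\}$. Let $V$ minimize the Dirichlet integral over $\{V\in H^1_0(\Omega):V\ge|g|\}$. Then $V$ is superharmonic. We claim that $\|V\|_{L_q}\le C\|\nabla g\|_{L_r}$.

For $n\le6$ this is Sobolev's inequality. For $n>6$ put $\tau=(n-2)/2$ and $w=\min\{V-|g|,N\}$ with $N>0$. Small multiples of $\pm w^{\tau-1}$ are admissible variations, so $\int\nabla V\cdot\nabla w^{\tau-1}=0$. With the inequalities of Sobolev and H\"older, this gives
\[
\|w\|_{L_q}^\tau\le C\int w^{\tau-2}|\nabla w|^2\le C\int w^{\tau-2}|\nabla g|^2\le C\|w\|_{L_q}^{\tau-2}\|\nabla g\|_{L_r}^2 .
\]
Letting $N\to\infty$ and using $\|g\|_{L_q}\le C\|\nabla g\|_{L_r}$ proves the claim.

The operator $G$ is bounded from $L_{q/2}$ to $L_q$. So if $\|\nabla g\|_{L_r}$ is small, the equation $U=V+G(U^2)$ has a nonnegative solution in $L_q$ by the contraction principle. Then $U\in\U$ and $|g|\le U$. The assertion follows by homogeneity.
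\end{proof}

The remaining statements rest on one inequality.

\begin{lem}\label{lem:lap}
Let $u\in\E_p(\R_+)$ solve \eqref{eq:N} with data $(u_0,u_1)$. For $\mu>0$ put $\alpha=1+\gamma/\mu$, $m=\mu(1-u_0)$ and $y=\mu^2\int_0^\infty e^{-\mu t}(u-u_0)\,dt\in D_p$. Then
\begin{equation}\label{eq:lap}
m(y-u_1)-\Delta(\alpha y+\gamma u_0)\ge\tfrac12y^2 .
\end{equation}
Consequently, if $0\le\phi\in C_c^\infty(\Omega)$ and $|\Delta\phi|^2\le C\phi$, then
\begin{equation}\label{eq:test}
\int(mu_1+\gamma\Delta u_0)\phi\le\frac12\int_{\{\phi>0\}}\frac{(m\phi-\alpha\Delta\phi)^2}\phi .
\end{equation}
\end{lem}

\begin{proof}
Write $\langle f\rangle=\mu\int_0^\infty e^{-\mu t}f\,dt$, so that $\langle f_t\rangle=\mu\langle f-f(0)\rangle$. With $w=u-u_0$ we have $y=\mu\langle w\rangle$, and \eqref{eq:N} gives
\[
\mu^2\big\langle(1-u_0)w-\tfrac12w^2\big\rangle-mu_1=\Delta(\alpha y+\gamma u_0).
\]
Now \eqref{eq:lap} follows from $\langle w^2\rangle\ge\langle w\rangle^2$. For \eqref{eq:test}, multiply by $\phi$, integrate by parts and complete the square in $y$.
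\end{proof}

Fix $\phi$ as in the lemma, a positive $m\in C^\infty(\overline\Omega)$, and $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near $\operatorname{supp}\phi$. For large $\mu$ let
\begin{equation}\label{eq:u0}
u_0=\eta\,(1-m/\mu).
\end{equation}
Then $0\le u_0<1$. On $\operatorname{supp}\phi$ we have $\mu(1-u_0)=m$ and $\Delta u_0=O(1/\mu)$. If the data $(u_0,u_1)$ admit a solution in $\E_p(\R_+)$ for arbitrarily large $\mu$, then \eqref{eq:test} yields
\begin{equation}\label{eq:dual}
\int mu_1\phi\le\frac12\int_{\{\phi>0\}}\frac{(m\phi-\Delta\phi)^2}\phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sob}(b)]
We may assume that $0\in\Omega$. Let $\psi\in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ near $0$.

Suppose first that $r<n/3$. For large $\lambda$ take $\phi(x)=\psi^4(\lambda x)$, $\mu=\lambda^2$, $u_0=0$ and $u_1=A\lambda^2\phi$. The left-hand side of \eqref{eq:test} equals $A\lambda^{4-n}\int\psi^8$, and the right-hand side is at most $C\lambda^{4-n}$. So there is no solution if $A$ is a large constant. On the other hand $\|u_1\|_{W^1_r}\le CA\lambda^{3-n/r}\to0$ as $\lambda\to\infty$.

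Now let $r<2\le n$. Choose $\eta$ equal to $1$ near $0$ with $\|\eta\|_{W^1_r}$ as small as we please, and choose $\psi$ supported in the interior of $\{\eta=1\}$. With $x'=(x_1,x_2)$ and small $\delta>0$ put
\[
\Lambda=1+\log\Big(1+\frac{|x'|^2}{\delta^2}\Big),\qquad\phi=\psi^4\Lambda,\qquad m=\frac{\Delta\Lambda}\Lambda .
\]
Here $\Delta\Lambda=4\delta^2(\delta^2+|x'|^2)^{-2}>0$ and $m\phi-\Delta\phi=-2\nabla\psi^4\cdot\nabla\Lambda-\Lambda\Delta\psi^4$. The right-hand side of \eqref{eq:dual} is therefore at most
\[
C\int(|\nabla\Lambda|^2+\Lambda)\le C|\log\delta| .
\]
Let $u_1=|\log\delta|^2\psi(x)\vartheta(x'/\delta)$, where $0\le\vartheta\in C_c^\infty(\R^2)$ equals $1$ on the unit disk. The left-hand side of \eqref{eq:dual} is $\int u_1\psi^4\Delta\Lambda\ge C^{-1}|\log\delta|^2$. So \eqref{eq:dual} fails for small $\delta$, and there is no solution with $u_0$ from \eqref{eq:u0} once $\mu$ is large. Finally, $\|u_1\|_{W^1_r}\le C|\log\delta|^2\delta^{2/r-1}\to0$ as $\delta\to0$, and $u_0\to\eta$ in $C^1(\overline\Omega)$ as $\mu\to\infty$.
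\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}(c)]
Fix $x_0\in\Omega$. Since $1<r_n\le n$, points have zero $W^1_{r_n}$-capacity. Hence there are $\varphi,\tilde\varphi\in C_c^\infty(\Omega)$ with values in $[0,1]$ and arbitrarily small $W^1_{r_n}$-norms such that $\varphi(x_0)=1$ and $\tilde\varphi=1$ near $\operatorname{supp}\varphi$. For $\delta\in(0,1)$ put
\[
u_0=(1-\delta)\varphi,\qquad z_0=2\gamma\tilde\varphi,\qquad u_1=z_0-\gamma u_0 .
\]
Then $u_1\ge0$ and $u_1(x_0)\ge\gamma$. By part (a) and Theorem \ref{thm:main} there is a global solution $u$. In the notation of Lemma \ref{lem:lap}, let $\xi=\alpha y-u_1\in D_p$. We have $\xi\ge\alpha(y-u_1)$, and $\Delta z_0=0$ wherever $m\ne\mu$. So \eqref{eq:lap} gives
\[
m\xi-\alpha\Delta\xi\ge\alpha\Delta z_0\ge-m\alpha\|\Delta z_0\|_\infty/\mu .
\]
By the maximum principle, $\xi\ge-\alpha\|\Delta z_0\|_\infty/\mu$. Therefore $y(x_0)\ge\gamma/2$ for some large $\mu$ which does not depend on $\delta$. If $\delta<\gamma/(2\mu)$, then
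\[
\mu\int_0^\infty e^{-\mu t}u(t,x_0)\,dt=1-\delta+\frac{y(x_0)}\mu>1 .
\]
As $u$ is continuous, it exceeds $1$ on a nonempty open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
In the original variables, $0\le u_0<1/(2k)$ and $cR\le\rho_0b$ imply $(c^2/b)\|u_0\|_*\le\rho_0^2b/k$. So the converse statement follows from Theorem \ref{thm:main} if $\rho_0<1/8$ and $\rho_0+\rho_0^2<\rho$.

Now assume (P). In the normalized variables we must show $\|u_1\|_*\le2$. Let $\mathcal F$ be the convex cone of finite sums of functions $\psi^4$ with $\psi\in C_c^\infty(\Omega)$. Each $\phi\in\mathcal F$ satisfies $|\Delta\phi|^2\le C\phi$. By (P), inequality \eqref{eq:dual} holds for all smooth positive $m$, and by density for all nonnegative $m\in L_2(\phi\,dx)$. Define
\[
\mathcal J(y,\phi)=\int\big(y\Delta\phi+\tfrac12y^2\phi\big),\qquad Y=\{y\in L_2(\Omega):y\ge u_1\}.
\]
On $\{\phi>0\}$ put $y_\phi=\max\{u_1,-\Delta\phi/\phi\}$ and $m=y_\phi+\Delta\phi/\phi\ge0$. Then $m(y_\phi-u_1)=0$, and \eqref{eq:dual} gives
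\[
\mathcal J(y_\phi,\phi)=\int mu_1\phi-\frac12\int y_\phi^2\phi\le0 .
\]
Truncating $y_\phi$, we see that $\inf_Y\mathcal J(\cdot,\phi)\le0$ for every $\phi\in\mathcal F$.

Let $(\psi_i)$ be a dense sequence in $C_c^\infty(\Omega)$. For each $N$ there is $y_N\in Y$ with $\mathcal J(y_N,\psi_i^4)<1/N$ for all $i\le N$. Otherwise we could separate the point $(1/N,\dots,1/N)$ from the open convex set
\[
\{\xi\in\R^N:\text{ there is }y\in Y\text{ with }\mathcal J(y,\psi_i^4)<\xi_i\text{ for all }i\le N\}.
\]
This would give a convex combination $\phi$ of the $\psi_i^4$ with $\inf_Y\mathcal J(\cdot,\phi)\ge1/N$, which is impossible.

Since $|\Delta\psi_i^4|\le C_i\psi_i^2$, the sequence $(y_N)$ is bounded in $L_{2,\rm loc}(\Omega)$. By lower semicontinuity and density, a weak limit point $y\ge u_1\ge0$ satisfies $\mathcal J(y,\psi^4)\le0$ for all $\psi\in C_c^\infty(\Omega)$. Taking for $\psi^4$ the translates of a mollifier, we conclude that $-\Delta y\ge\frac12y^2$ in the sense of distributions. Thus $y/2\in\U$ and $\|u_1\|_*\le2$.
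\end{proof}

\end{document}
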